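\documentclass[11pt]{article}

\usepackage{amssymb,amsthm,amsmath,fullpage}

\newcommand{\Allow}{\mathcal A}
\renewcommand{\S}{\mathcal S}
\newcommand{\K}{\mathcal K}
\newcommand{\hp}{\hat{\pi}}
\newcommand{\tent}{\Lambda}
\newcommand{\one}{\mathbf 1}
\newcommand{\tD}{\widetilde D}
\newcommand{\tN}{\widetilde N}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{The number of ordinal patterns of the logistic map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
An ordinal pattern of a map is a permutation that records the relative order of consecutive points in one of its orbits.
We give an exact formula for the number of ordinal patterns of length $n$ of the logistic map $4x(1-x)$, or equivalently of the tent map, for which only bounds were known.
The formula has an elementary part and a correction, whose generating function is a sum of explicit rational functions, one for each unimodal cyclic permutation.
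We deduce an asymptotic expansion whose third term oscillates periodically in $\log_2 n$, and we prove that no P-recursive sequence agrees with the count up to an error of smaller exponential order.
We also find the asymptotic number of ordinal patterns of every signed shift.
\end{abstract}

\section{Introduction}

\subsection{Background and motivation}

The relative order of $n$ consecutive points in an orbit of an interval map is a permutation, called an ordinal or allowed pattern of the map.
Bandt, Keller and Pompe~\cite{BKP} proved that for a piecewise monotone map the number of these patterns grows exponentially, at the rate given by the topological entropy.
Most long permutations therefore never occur, and this fact is used to detect determinism in time series~\cite{AZS}.
The standard example in this literature is the logistic map $4x(1-x)$, which has the same patterns as the tent map.

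Exact counts are known for very few chaotic maps.
Elizalde~\cite{Eli} enumerated the patterns of the shifts, following work of Amig\'o, Elizalde and Kennel~\cite{AEK}. Archer, Elizalde and Moore~\cite{AEM,EM} enumerated those of the reverse shifts.
These maps and the tent map belong to the family of signed shifts, whose patterns were characterized in~\cite{Ami,Arc,AEM}.
The logistic map has resisted enumeration. Elizalde and Liu~\cite{EL} studied its minimal forbidden patterns, and upper and lower bounds on the number of allowed ones were given in~\cite{Arc,EM}, but to our knowledge no formula has been found.
The difficulty is that a turning point lets one pattern arise from two different itineraries, so that counting itineraries counts some patterns twice and others once.

In this paper we solve this problem. Theorem~\ref{thm:exact} gives the number of patterns of length $n$ of the logistic map, and Theorem~\ref{thm:asym} shows that it equals
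$$2^{n-2}\left(n-1.8827\ldots+\Omega(\log_2n)\,\frac{\log_2 n}{n^2}+O(n^{-2})\right)$$
for an explicit nonconstant periodic function $\Omega$.
Our formula involves a sum over cyclic permutations, and Theorem~\ref{thm:nonP} shows that it cannot be replaced by a closed formula of the kind available for shifts.
For arbitrary signed shifts we do not obtain an exact formula, but Theorem~\ref{thm:signed} gives the leading asymptotic term.

The method comes from the work of Archer and Elizalde~\cite{AE} on periodic patterns.
They read the itinerary of a periodic orbit from a segmentation of an associated cycle into monotone pieces. When the resulting word is a square, they move one boundary of the segmentation by one place, which changes one letter and destroys the square.
We apply the same move to orbits that are not periodic.
It exchanges the two candidate itineraries of a pattern, and the patterns that are counted only once turn out to be those for which it destroys a square at the end of the word.
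Such a square determines a periodic orbit, which is why the unimodal cycles of~\cite{AE} index our formula.

\subsection{Signed shifts and their allowed patterns}

Fix $k\ge2$ and $\sigma=\sigma_0\dots\sigma_{k-1}\in\{+,-\}^k$. For $0\le t<k$, define $g_t:[0,1]\to[\frac tk,\frac{t+1}k]$ by
$$g_t(y)=\begin{cases}(t+y)/k&\mbox{if }\sigma_t=+,\\ (t+1-y)/k&\mbox{if }\sigma_t=-.\end{cases}$$
The {\em signed shift} $\Sigma_\sigma$ is the piecewise linear map whose inverse branches are the $g_t$.
For a word $q=q_1\dots q_b$ over $\{0,\dots,k-1\}$, let $g_q=g_{q_1}\circ\dots\circ g_{q_b}$.
We call $q$ {\em even} or {\em odd}, and write $\sgn(q)=1$ or $-1$, according to whether $g_q$ is increasing or decreasing.
A word is {\em primitive} if it is not a power of a shorter word.

Throughout the paper, $m=n-1$. Given a word $s=s_1\dots s_m$ and a point $y\in(0,1)$, let
\begin{equation}\label{eq:orbit}x_n=y,\qquad x_i=g_{s_i}(x_{i+1})\quad(1\le i\le m).\end{equation}
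These are the orbit segments of $\Sigma_\sigma$ that avoid the points $t/k$, and $s$ is the {\em itinerary} of the segment.
If the $x_i$ are distinct and in the same relative order as the entries of $\pi\in\S_n$, we say that the pair $(\pi,s)$ is {\em realized} and that $\pi$ is an {\em allowed pattern}.
The set of allowed patterns of length $n$ is denoted by $\Allow_n(\Sigma_\sigma)$.

The {\em tent map} is $\tent=\Sigma_{+-}$, that is, $\tent(x)=\min(2x,2-2x)$.
Since it is continuous, the starting points with a given pattern form an open set, so no pattern is lost by avoiding $0$, $\frac12$ and $1$.
The increasing bijection $x\mapsto\sin^2(\pi x/2)$ conjugates $\tent$ to the logistic map, and so the two maps have the same allowed patterns.

The contraction $g_q$ has a unique fixed point $p$, and $p$ determines the infinite word $q^\infty$.
Indeed, the cycle through $p$ either lies in $\{0,1\}$ or avoids all the points $t/k$, and in both cases each of its points is in the image of only one $g_t$.

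\subsection{Segmentations and unimodal cycles}\label{sec:cycles}

For $\pi\in\S_n$, let $\hp$ be the cycle $(\pi_1,\dots,\pi_n)$.
Let $\pi^*$ be the list of the entries $\pi_{i+1}$, for $1\le i\le m$, in increasing order of $\pi_i$. This is the one-line notation of $\hp$ with one entry deleted.
A {\em $\sigma$-segmentation} of $\pi^*$ cuts it into $k$ consecutive, possibly empty segments, numbered from $0$, so that segment $t$ is increasing if $\sigma_t=+$ and decreasing if $\sigma_t=-$.
It induces the word $s$ in which $s_i$ is the number of the segment containing $\pi_{i+1}$, and in this case we call $(\pi,s)$ {\em admissible}.
Equivalently, $(\pi,s)$ is admissible if the following hold whenever $i,j\le m$ and $\pi_i<\pi_j$:
\begin{enumerate}
\item $s_i\le s_j$;
\item if $s_i=s_j=t$, then $\pi_{i+1}<\pi_{j+1}$ when $\sigma_t=+$, and $\pi_{i+1}>\pi_{j+1}$ when $\sigma_t=-$.
\end{enumerate}
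Every realized pair is admissible.

A sequence is {\em unimodal} if it increases and then decreases.
Let $\K_b$ be the set of $\kappa=\kappa_0\kappa_1\dots\kappa_{b-1}\in\S_b$ such that $\kappa_0=b$ and $\hat\kappa$ is unimodal. Thus $\K_b$ has one element for each unimodal cycle of length $b$.
Call a periodic orbit of $\tent$ {\em odd} if its itinerary over one period is odd.
We use the following result from~\cite[Section 3.1]{AE}, which is closely related to a construction of Weiss and Rogers~\cite{WR}:
{\em sending an odd orbit of period $b$ to its pattern, read starting from its largest point, is a bijection onto $\K_b$.}

For $\kappa\in\K_b$ and $0\le i<b$, let $\delta_i=(-1)^{|\{j<i\,:\,\kappa_j>\kappa_{b-1}\}|}$, and define
$$D_\kappa(z)=\sum_{i=0}^{b-1}\delta_iz^i,\qquad N_\kappa(z)=\sum_{i=0}^{b-1}\delta_i(2\kappa_i-1)z^i.$$
For example, $\kappa=312$ has $D_\kappa=1-z-z^2$ and $N_\kappa=5-z-3z^2$. The polynomial $D_\kappa$ is the kneading polynomial of Milnor and Thurston~\cite{MT}.

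\section{Description of the allowed patterns of a signed shift}\label{sec:desc}

In this section $\sigma$ is arbitrary and $s$ is a fixed word of length $m$.
For $1\le\ell\le m$, let $p_\ell$ be the fixed point of $g_q$, where $q$ is the suffix of $s$ of length $\ell$.
Two of these points are equal exactly when the suffixes are powers of the same word, so the distinct $p_\ell$ correspond to the primitive suffixes of $s$.

An admissible pair $(\pi,s)$ is {\em extreme} if $\pi_n=1$ and some $p_\ell$ is $0$, or if $\pi_n=n$ and some $p_\ell$ is $1$.
It is {\em squeezed at $q$} if $q$ is an odd primitive word of length $b$, the word $s$ ends with $qq$, and $\pi_n$ lies between $\pi_{n-b}$ and $\pi_{n-2b}$.

\begin{theorem}\label{thm:desc}
The following statements hold.
\begin{enumerate}
\item The realized pairs $(\pi,s)$ are in bijection with the components of $(0,1)\setminus\{p_1,\dots,p_m\}$.
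\item An admissible pair is realized if and only if it is neither extreme nor squeezed.
\item At most two pairs $(\pi,s)$ are extreme. If $s$ ends with $qq$ for an odd primitive word $q$, then exactly two are squeezed at $q$.
\end{enumerate}
\end{theorem}

Part 2 is a form of the characterization in~\cite{Arc,AEM}, and counting intervals as in part 1 is the basis of the bounds in~\cite{EM}.
We give a complete proof, because Section~\ref{sec:tent} needs an explicit description of the squeezed pairs.
For an admissible pair, let $\eta_\ell=+$ if $\pi_n>\pi_{n-\ell}$, and $\eta_\ell=-$ otherwise.

\begin{lemma}\label{lem:eta}
An admissible pair $(\pi,s)$ is determined by $s$ and $\eta_1,\dots,\eta_m$.
\end{lemma}

\begin{proof}
Let $i<j\le m$. If $s_i\ne s_j$, these letters give the order of $\pi_i$ and $\pi_j$. Otherwise, this order is determined by that of $\pi_{i+1}$ and $\pi_{j+1}$.
Repeating this step, we either find different letters or arrive at the comparison of $\pi_{n-(j-i)}$ with $\pi_n$.
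\end{proof}

\begin{lemma}\label{lem:signs}
Let $(\pi,s)$ be admissible.
\begin{enumerate}
\item If $\eta_\ell=+$ and $\eta_{\ell'}=-$, then $p_\ell\le p_{\ell'}$.
\item Let $q$ have length $b$, and suppose that $s$ ends with $q^j$. If $q$ is even or $j$ is odd, then $\eta_{jb}=\eta_b$. Otherwise, $\eta_{jb}=\eta_{2b}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose disjoint closed intervals $I_0<\dots<I_{k-1}$ in $[0,n+1]$ such that $\pi_i$ is in the interior of $I_{s_i}$ for all $i\le m$.
By admissibility, linear interpolation gives homeomorphisms $f_t:[0,n+1]\to I_t$, increasing or decreasing according to $\sigma_t$, with $f_{s_i}(\pi_{i+1})=\pi_i$.
Define $f_q$ by composition. If $q$ is the suffix of length $\ell$, then $f_q(\pi_n)=\pi_{n-\ell}$.

For part 1, let $q$ and $q'$ be the two suffixes. By the intermediate value theorem, $f_q$ has a fixed point $u<\pi_n$ and $f_{q'}$ has a fixed point $u'>\pi_n$.
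If $q^\infty=q'^\infty$, then $p_\ell=p_{\ell'}$. Otherwise, let $v$ be the longest common prefix of these infinite words, followed in them by the letters $t$ and $t'$.
Then $u\in f_v(I_t)$ and $u'\in f_v(I_{t'})$, so $t<t'$ if $v$ is even and $t>t'$ if $v$ is odd.
Since $p_\ell$ is in the image of $g_{vt}$ and $p_{\ell'}$ is in the image of $g_{vt'}$, we get $p_\ell\le p_{\ell'}$.

For part 2, note that $\pi_{n-jb}=f_q^j(\pi_n)$. If $q$ is even, these iterates form a monotone sequence.
If $q$ is odd, the even iterates form a monotone sequence, and the unique fixed point of $f_q$ separates $\pi_n$ from all the odd iterates.
\end{proof}

\begin{lemma}\label{lem:squeezed}
Suppose that $s$ ends with $qq$, where $q$ is odd and primitive of length $b$. Define $x_1,\dots,x_n$ by Eq.~\eqref{eq:orbit} with $y=p_b$.
There are exactly two pairs $(\pi,s)$ squeezed at $q$. They are given by the relative order of the numbers
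\begin{equation}\label{eq:perturb}x_i(\varepsilon)=x_i+\varepsilon\,\sgn(s_i\dots s_m)\,2^{n-i}\qquad(1\le i\le n)\end{equation}
for small positive and for small negative $\varepsilon$. In both, $\{\pi_{n-b},\pi_{n-2b}\}=\{\pi_n-1,\pi_n+1\}$.
\end{lemma}

\begin{proof}
Since $g_q$ is decreasing, $p_b\in(0,1)$. The numbers $x_i(\varepsilon)$ are distinct, and we claim that their pattern is admissible with $s$.
For indices $i,j\le m$ with $x_i\ne x_j$, the two conditions are inherited from the unperturbed orbit.
If $x_i=x_j$, then $s_i=s_j=t$ for some $t$, and $x_{i+1}=x_{j+1}$. Hence $x_i(\varepsilon)-x_j(\varepsilon)=2\sigma_t\,(x_{i+1}(\varepsilon)-x_{j+1}(\varepsilon))$, as required.

The indices with $x_i=p_b$ are $n,n-b,n-2b,\dots$ up to some point, and their perturbations are $\varepsilon,-2^b\varepsilon,4^b\varepsilon,\dots$.
This proves the last statement and shows that both pairs are squeezed at $q$, with opposite values of $\eta_b$.

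Conversely, a pair squeezed at $q$ has $\eta_{2b}=-\eta_b$. By Lemma~\ref{lem:signs}, $\eta_\ell=+$ when $p_\ell<p_b$, $\eta_\ell=-$ when $p_\ell>p_b$, and the remaining signs are determined by $\eta_b$.
By Lemma~\ref{lem:eta}, there are at most two such pairs.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:desc}]
Consider Eq.~\eqref{eq:orbit}. For each suffix $q$, the function $y-g_q(y)$ is increasing, so $x_n-x_{n-\ell}$ has the sign of $y-p_\ell$.
If $x_i=x_j$ with $i<j$, then $x_{n-(j-i)}=x_n$. Thus the $x_i$ are distinct exactly when $y$ is not one of the $p_\ell$, and part 1 follows from Lemma~\ref{lem:eta}.
The same observation shows that a realized pair is neither extreme nor squeezed.

Now let $(\pi,s)$ be admissible and not squeezed. By Lemma~\ref{lem:signs}, there is a real number $y$, different from all the $p_\ell$, such that $\eta_\ell$ is the sign of $y-p_\ell$ for all $\ell$.
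Unless the pair is extreme, $y$ can be chosen in $(0,1)$, and then it realizes the pair by Lemma~\ref{lem:eta}. This proves part 2.
In an extreme pair all the $\eta_\ell$ are equal, so part 3 follows from Lemmas~\ref{lem:eta} and~\ref{lem:squeezed}.
\end{proof}

\section{Enumeration for the tent map}\label{sec:tent}

Let $\psi(b)=\sum_{d|b}\mu(d)2^{b/d}$ be the number of primitive binary words of length $b$. Our main result is the following.

\begin{theorem}\label{thm:exact}
For $n\ge3$, the number of allowed patterns of length $n$ of the tent map, and of the logistic map, is
$$|\Allow_n(\tent)|=2^{n-3}+\sum_{b=1}^{n-1}\psi(b)\,2^{n-2-b}+e_n,$$
where
$$\sum_{n}e_nz^n=\sum_{b\ge1}\ \sum_{\kappa\in\K_b}z^{2b+1}\left(b+\frac{z}{1-z}\cdot\frac{N_\kappa(z)}{D_\kappa(z)}\right).$$
\end{theorem}

Only cycles of length less than $n/2$ contribute to $e_n$. The proof takes three lemmas, in which we assume that $\sigma=+-$ and $n\ge3$.

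A unimodal sequence has exactly two $+-$-segmentations, since its largest entry can be placed in either segment.
Therefore every admissible pair $(\pi,s)$ has exactly one {\em companion} $(\pi,s')$ with $s'\ne s$.
The words $s$ and $s'$ differ only in the position $j$ defined by
\begin{equation}\label{eq:j}\pi_{j+1}=\max(\pi_2,\dots,\pi_n).\end{equation}
Let $S_n$ be the number of admissible pairs that are not realized but whose companion is realized.

\begin{lemma}\label{lem:double}
We have
$$|\Allow_n(\tent)|=2^{n-3}+\sum_{b=1}^{n-1}\psi(b)\,2^{n-2-b}+\frac{S_n}2.$$
The pairs counted by $S_n$ are those that are squeezed at a word of some length $b$ and satisfy $j>m-2b$.
\end{lemma}

\begin{proof}
Let $R_n$ be the number of realized pairs. Each allowed pattern belongs to two admissible pairs, so $2|\Allow_n(\tent)|=R_n+S_n$.
No $p_\ell$ equals $1$, and some $p_\ell$ equals $0$ exactly when $s_m=0$. Counting primitive suffixes, part 1 of Theorem~\ref{thm:desc} gives
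$$R_n=2^m+\sum_{b=1}^m\psi(b)\,2^{m-b}-2^{m-1},$$
which proves the formula.

A pair is extreme exactly when $\pi_n=1$ and $s_m=0$. In this case $j\ne m$, so its companion is extreme too.
Now let $(\pi,s)$ be squeezed at a word of length $b$. If $j\le m-2b$, its companion is squeezed at the same word.
Suppose that $j>m-2b$. The companion is not extreme, because $\pi_n\ne1$.
By the last statement of Lemma~\ref{lem:squeezed}, the number $b$ is determined by $\pi$, so the companion could only be squeezed at a word of length $b$.
But the last $2b$ letters of $s'$ differ from a square in exactly one position, so they do not form a square. By Theorem~\ref{thm:desc}, the companion is realized.
\end{proof}

Next we sort these pairs by the periodic orbit on which they end.
Let $O$ be an odd orbit of period $b$ with largest point $M$, and write $y_i=\tent^i(M)$.
For $y\in(0,M]$ and $h\ge0$, let $\beta_h(y)$ be the number of points $x$ such that $\tent^h(x)=y$ and $x,\tent(x),\dots,\tent^h(x)\le M$. Let $\beta_h=0$ for $h<0$.
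With $d=n-1-2b$, define
\begin{equation}\label{eq:eO}
e_n(O)=\begin{cases}0&\mbox{if }d<0,\\ b&\mbox{if }d=0,\\ \sum_{r=0}^{2b-1}\big(\beta_{d-1}(y_r)-\beta_{d-1-r}(M)\big)&\mbox{if }d\ge1.\end{cases}
\end{equation}

\begin{lemma}\label{lem:orbits}
We have $e_n(O)\ge0$ and $S_n=2\sum_Oe_n(O)$, where $O$ ranges over the odd orbits.
\end{lemma}

\begin{proof}
Take a pair counted by $S_n$, and let $x_1,\dots,x_n$ be as in Lemma~\ref{lem:squeezed}. The points $x_{n-2b},\dots,x_n$ lie on an odd orbit $O$ of period $b$.
Write $j+1=n-r$, so that $0\le r<2b$ by Lemma~\ref{lem:double}. By Eq.~\eqref{eq:j}, the point $x_{n-r}$ is the largest of $x_2,\dots,x_n$, so it equals $M$. Hence
\begin{equation}\label{eq:cond}x_{d+1}=x_{n-2b}=y_r\qquad\mbox{and}\qquad x_2,\dots,x_n\le M.\end{equation}

Conversely, fix $O$, $r$ and an orbit segment satisfying Eq.~\eqref{eq:cond}. Its itinerary ends with the square of an odd primitive word of length $b$, and Lemma~\ref{lem:squeezed} gives two squeezed pairs.
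The indices $i\ge2$ with $x_i=M$ form an arithmetic progression with difference $b$, which contains $n-r$ and has at least two terms.
Along this progression, the perturbations in Eq.~\eqref{eq:perturb} alternate in sign and decrease in absolute value.
So $j+1$ is the first term of the progression for one of the two pairs, and the second term for the other.
It follows that exactly one of the pairs has $j+1=n-r$, unless
\begin{equation}\label{eq:except}d+1-r\ge2\qquad\mbox{and}\qquad x_{d+1-r}=M,\end{equation}
in which case neither does.

If $d=0$, there is one segment for each $r$, and Eq.~\eqref{eq:except} never holds, so $O$ contributes $2b$ pairs.
If $d\ge1$, there are two choices of $x_1$ for each $x_2$. Thus $2\beta_{d-1}(y_r)$ segments satisfy Eq.~\eqref{eq:cond}, and $2\beta_{d-1-r}(M)$ of them also satisfy Eq.~\eqref{eq:except}.
In both cases $O$ contributes $2e_n(O)$ pairs.
\end{proof}

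Let $\kappa\in\K_b$ be the pattern of $O$, so that $\kappa_i$ is the rank of $y_i$ in $O$.
The point $y_{b-1}$ is mapped to $M$, so it is the point of $O$ closest to $\frac12$. For $i<b-1$, we therefore have $y_i>\frac12$ exactly when $\kappa_i>\kappa_{b-1}$.
Extend the sequences by $\kappa_{i+b}=\kappa_i$ and $\delta_{i+b}=-\delta_i$. Since $O$ is odd, for all $i\ge0$ we have $\delta_{i+1}=\delta_i$ if $y_i<\frac12$, and $\delta_{i+1}=-\delta_i$ if $y_i>\frac12$. Let
$$\tD(z)=\sum_{i\ge0}\delta_iz^i=\frac{D_\kappa(z)}{1+z^b},\qquad \tN(z)=\sum_{i\ge0}\delta_i(2\kappa_i-1)z^i=\frac{N_\kappa(z)}{1+z^b}.$$
The next lemma is a computation in the style of kneading theory~\cite{MT}.

\begin{lemma}\label{lem:kneading}
For every odd orbit $O$ of period $b$,
$$\sum_ne_n(O)z^n=b\,z^{2b+1}+\frac{z^{2b+2}\,\tN(z)}{(1-z)\tD(z)}.$$
\end{lemma}

\begin{proof}
A point $y\in(0,M]$ has preimages $y/2$ and $1-y/2$, and the second is at most $M$ exactly when $y\ge y_1$. Thus $\beta_h=\mathcal L^h1$, where
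$$(\mathcal Lf)(y)=f(y/2)+\one[y\ge y_1]\,f(1-y/2).$$
For $i\ge1$, define
$$J_i(y)=\begin{cases}\one[y\ge y_i]&\mbox{if }\delta_i=-1,\\ -\one[y>y_i]&\mbox{if }\delta_i=1.\end{cases}$$
Since $\delta_1=-1$, we have $\mathcal L1=1+J_1$. We claim that $\mathcal LJ_i=J_{i+1}-\delta_iJ_1$.
If $y_i<\frac12$, the two terms of $\mathcal LJ_i$ are $J_{i+1}$ and $-\delta_iJ_1$.
If $y_i>\frac12$, the first term vanishes. The second is $\one[y_1\le y\le y_{i+1}]$ when $\delta_i=-1$, and $-\one[y_1\le y<y_{i+1}]$ when $\delta_i=1$. This proves the claim.

The series $F=\sum_h\beta_hz^h$ is the unique solution of $F=1+z\mathcal LF$. Substituting and using the claim, we find that
$$F=\frac1{1-z}\Big(1+\frac1{\tD}\sum_{i\ge1}J_iz^i\Big).$$
Equivalently, $(1-z)\tD\,F(y)=\sum_{i\ge0}K_i(y)z^i$, where
$$K_i(y)=\begin{cases}-\one[y<y_i]&\mbox{if }\delta_i=-1,\\ \one[y\le y_i]&\mbox{if }\delta_i=1.\end{cases}$$
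Now $K_i(M)$ is $1$ if $2b$ divides $i$ and $0$ otherwise, and $2\sum_{y\in O}K_i(y)=\delta_i(2\kappa_i-1)+1$. Therefore
$$\sum_{r=0}^{2b-1}z^rF(M)=\frac1{(1-z)^2\tD},\qquad \sum_{r=0}^{2b-1}F(y_r)=\frac{\tN}{(1-z)\tD}+\frac1{(1-z)^2\tD}.$$
By Eq.~\eqref{eq:eO}, the terms with $d\ge1$ add up to $z^{2b+2}$ times the difference of these two series.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Combine Lemmas~\ref{lem:double}, \ref{lem:orbits} and~\ref{lem:kneading} with the bijection between odd orbits and the sets $\K_b$, noting that $\tN/\tD=N_\kappa/D_\kappa$.
\end{proof}

For example, $\K_1=\{1\}$, $\K_2=\{21\}$ and $\K_3=\{312\}$ contribute
$$\frac{z^3}{1-z},\qquad 2z^5+\frac{z^6(3-z)}{(1-z)^2},\qquad 3z^7+\frac{z^8(5-z-3z^2)}{(1-z)(1-z-z^2)}.$$
Adding the contributions of $\K_4=\{4123,4132\}$ and of the three elements of $\K_5$, we obtain the following values.
$$\begin{array}{c|ccccccccc}
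n&3&4&5&6&7&8&9&10&11\\ \hline
e_n&1&1&3&4&9&13&27&41&80\\
|\Allow_n(\tent)|&5&12&31&75&178&414&949&2137&4767
\end{array}$$

\section{Asymptotics for the tent map}

In this section, $\log$ denotes the logarithm in base $2$. Define
$$c=\frac12-\sum_{d\ge2}\frac{\mu(d)}{2^{d-1}-1}=1.8827\ldots,\qquad \Omega(t)=\sum_{b\in\mathbb Z}\frac{4^{t-b}}{\sinh(2^{t-b})}.$$

\begin{theorem}\label{thm:asym}
As $n\to\infty$,
$$|\Allow_n(\tent)|=2^{n-2}\left(n-c+\Omega(\log n)\,\frac{\log n}{n^2}+O(n^{-2})\right).$$
The function $\Omega$ has period $1$ and mean $\pi^2/(4\ln2)$, and it is not constant.
\end{theorem}

Recall that a sequence is {\em P-recursive} if it satisfies a nontrivial linear recurrence with polynomial coefficients.

\begin{theorem}\label{thm:nonP}
There is no P-recursive sequence $u_n$ such that $|\Allow_n(\tent)|=u_n+O(\lambda^n)$ for some $\lambda<2$. In particular, $|\Allow_n(\tent)|$ is not P-recursive.
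\end{theorem}

The elementary part of Theorem~\ref{thm:exact} is easy to estimate. We have $\psi(b)2^{-b}-1=O(2^{-b/2})$, and the sum of these differences over all $b\ge1$ is $\sum_{d\ge2}\mu(d)/(2^{d-1}-1)$. Hence
\begin{equation}\label{eq:main}|\Allow_n(\tent)|=2^{n-2}(n-c)+e_n+O(2^{n/2}).\end{equation}
Both theorems will follow by writing $e_n$ as a sum of exponentials.
We locate the dominant poles by Rouch\'e's theorem, as in the classical analysis of words without long runs~\cite{GO}.

For an odd orbit $O$ of period $b$, let $\theta=y_1$, which is its smallest point.
Let $a$ be the number of zeros at the beginning of the itinerary of $\theta$, so that $2^{-a-1}<\theta<2^{-a}$, and let $\ell=b-a\ge1$.
There are at most $2^\ell$ orbits with given $a$ and $\ell$, and at most $2^b/b$ with given $b$.

\begin{lemma}\label{lem:exp}
For every sufficiently large constant $a_0$ there is $\lambda<2$ such that
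$$e_n=\sum_{O\,:\,a\ge a_0}c_O\,\rho_O^{-n}+O(\lambda^n),$$
where $\frac12<\rho_O<\frac35$, $c_O\ge0$, $\sum c_O<\infty$, and, uniformly in $O$,
\begin{equation}\label{eq:rho}2\rho_O=1+\frac\theta2+O(a4^{-a}),\qquad c_O=\rho_O^{2b}\Big(\frac a2+O(\ell)\Big).\end{equation}
\end{lemma}

\begin{proof}
Suppose first that $a<a_0$. A point in $(\frac12,M]$ is mapped to a point at least $\theta$, so the itineraries of the points counted by $\beta_h$ avoid the factor $10^{a_0}$.
Hence $\beta_h=O(\lambda_0^h)$ for some $\lambda_0\in(\frac32,2)$ that depends only on $a_0$, and $e_n(O)=O(b\lambda_0^{n-2b})$.
Since $\lambda_0^2>2$, these orbits contribute $O(\lambda_0^n)$ in total.

Now let $a\ge a_0$. Then $\delta_1=\dots=\delta_{a+1}=-1$, and so
$$\tD(z)=\frac{1-2z}{1-z}+R(z),\qquad R(z)=2\sum_{i\ge a+2,\ \delta_i=1}z^i.$$
The identity $\delta_i(2-2y_i)=\delta_i+\frac12\delta_{i+1}(2-2y_{i+1})$ gives $\tD(\frac12)=2-2M=\theta$.
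On the circle $|z|=\frac35$, the first term of $\tD$ has modulus at least $\frac18$, while $|R|\le\frac1{16}$ if $a_0$ is large.
By Rouch\'e's theorem, $\tD$ has exactly one zero $\rho_O$ inside the circle. It lies in $(\frac12,\frac35)$, since $\tD$ changes sign there.

We have $2\rho_O-1\le R(\rho_O)=O(\rho_O^a)$. This gives first $2\rho_O-1=O((3/5)^a)$, and then $2\rho_O-1=O(2^{-a})$.
It follows that $\tD'=-4+O(a2^{-a})$ on $[\frac12,\rho_O]$, and the mean value theorem gives the estimate for $\rho_O$.

Since $y_1<y_2<\dots<y_a$, we have $\kappa_i\le i+\ell$ for all $i\ge1$. Together with $\kappa_0=a+\ell$, this shows that $\tN(z)=2a+O(\ell)$ for $|z|\le\frac35$.
Lemma~\ref{lem:kneading} and the residue theorem on $|z|=\frac35$ now give, uniformly in $O$ and $n\ge0$,
$$e_n(O)=c_O\,\rho_O^{-n}+O\big(b\,(3/5)^{2b-n}\big),\qquad c_O=\frac{\rho_O^{2b+1}\,\tN(\rho_O)}{-(1-\rho_O)\tD'(\rho_O)}.$$
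The estimate for $c_O$ follows, and $c_O\ge0$ because $e_n(O)\ge0$ for all $n$.
Finally, $2\cdot(3/5)^2<1$, so the sum of the $c_O$ converges and the error terms add up to $O((5/3)^n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:asym}]
Let $t_O=4^{-b}(2\rho_O)^{2b-n}$, so that $c_O\rho_O^{-n}=2^nt_O(a/2+O(\ell))$.
For large $a_0$, Eq.~\eqref{eq:rho} gives $(2\rho_O)^{2b}=O(1.1^\ell)$ and $(2\rho_O)^{-n}\le\exp(-n2^{-a}/8)$.
The sum of $t_O$ over the orbits with given $a$ and $\ell$ is therefore
\begin{equation}\label{eq:tail}O\big(0.55^\ell\,4^{-a}\exp(-n2^{-a}/8)\big).\end{equation}
Since $\sum_a(1+|a-\log n|)\,4^{-a}\exp(-n2^{-a}/8)=O(n^{-2})$, we may replace $a/2+O(\ell)$ by $\frac12\log n$, and we obtain
\begin{equation}\label{eq:en}2^{-n}e_n=\frac{\log n}2\sum_Ot_O+O(n^{-2}).\end{equation}
Call $(a,\ell)$ {\em typical} if $a\ge\frac23\log n$ and $\ell\le a$. By Eq.~\eqref{eq:tail}, the other pairs contribute $O(n^{-9/4})$ to $\sum t_O$.

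Fix a typical pair. The itinerary of $\theta$ has period $0^aw$, where $w$ has length $\ell$, begins and ends with $1$, and has an odd number of ones.
Every such $w$ arises from exactly one orbit, because $0^a$ is the unique longest run of zeros in $0^aw$.
We claim that $w\mapsto\xi=g_w(0)$ is a bijection onto the numbers $\xi=j2^{1-\ell}\in(\frac12,1]$ with $j$ odd.
For $\ell=1$ we get $\xi=1$, and for $\ell=2$ both sets are empty.
For $\ell\ge3$, the word $w$ is determined by its prefix $v$ of length $\ell-2$, which is an arbitrary word beginning with $1$. Then $\xi=g_v(\frac12)$ runs over the midpoints of the dyadic intervals of length $2^{2-\ell}$ in $[\frac12,1]$, as claimed.

Since $\theta=2^{-a}g_w(\theta)$, we have $\theta/2=j2^{-b}+O(4^{-a})$. Using Eq.~\eqref{eq:rho} and $b\le2a$, we get
$$t_O=4^{-b}\exp(-nj2^{-b})\big(1+O(n^{-1/3}\log n)\big).$$
Now consider the terms $4^{-b}\exp(-nj2^{-b})$ for all $b\in\mathbb Z$ and all odd $j\ge1$. Assign to each one the pair $(a,\ell)$ with $2^{-a-2}<j2^{-b}\le2^{-a-1}$ and $\ell=b-a$.
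The terms with a given pair also satisfy the bound in Eq.~\eqref{eq:tail}, so those whose pair is not typical add up to $O(n^{-9/4})$. Hence
$$\sum_Ot_O=\sum_{b\in\mathbb Z}4^{-b}\sum_{j\ \mathrm{odd}}e^{-nj2^{-b}}+O(n^{-9/4})=\frac{\Omega(\log n)}{2n^2}+O(n^{-9/4}).$$
The expansion follows from Eqs.~\eqref{eq:main} and~\eqref{eq:en}.

Finally, $\Omega$ clearly has period $1$. Its Fourier coefficients are the values of
$$\frac1{\ln2}\int_0^\infty\frac{u^{w-1}}{\sinh u}\,du=\frac2{\ln2}\,(1-2^{-w})\,\Gamma(w)\,\zeta(w)$$
at the points $w\in2+\frac{2\pi i}{\ln2}\mathbb Z$. None of them is zero, and the value at $w=2$ is $\pi^2/(4\ln2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nonP}]
Suppose that $u_n$ exists, and let $U(z)=\sum u_nz^n$. Then $U$ satisfies a linear differential equation with polynomial coefficients~\cite{Sta}, so it continues analytically along every path that avoids a certain finite set.
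By Eq.~\eqref{eq:main} and Lemma~\ref{lem:exp},
$$U(z)=\Phi(z)+H(z),\qquad \Phi(z)=\sum_{O\,:\,a\ge a_0}\frac{c_O}{1-z/\rho_O},$$
where $H$ is analytic in a disk of radius greater than $\frac12$ centered at $0$, apart from a pole at $\frac12$.
The function $\Phi$ is analytic outside the segment $[\frac12,\frac35]$. For $\rho$ in this segment, dominated convergence gives
$$\lim_{\varepsilon\to0^+}\varepsilon\,|\Phi(\rho+i\varepsilon)|=\rho\sum_{O\,:\,\rho_O=\rho}c_O.$$
Take the orbits with itinerary $(0^a1)^\infty$, which have $\ell=1$. By Eq.~\eqref{eq:rho}, they satisfy $c_O>0$ for large $a$, and $\rho_O$ tends to $\frac12$ from above.
Since all the $c_O$ are nonnegative, the continuation of $U$ through the upper half-plane is unbounded near infinitely many points. This is a contradiction.
\end{proof}

\section{Other signed shifts}

The factor $2^{n-2}n$ in Theorem~\ref{thm:asym} is half of the corresponding term for the binary shift. In general, each turning point costs a factor of $2$.

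\begin{theorem}\label{thm:signed}
Let $\sigma\in\{+,-\}^k$, and let $\tau$ be the number of indices $t$ with $\sigma_{t-1}\ne\sigma_t$. Then
$$|\Allow_n(\Sigma_\sigma)|=2^{-\tau}\,n\,k^{n-1}+O(k^n).$$
\end{theorem}

\begin{proof}
There are $k^b+O(k^{b/2})$ primitive words of length $b$, so the words of length $m$ have $mk^m+O(k^m)$ primitive suffixes in total.
They have at most $\sum_bk^bk^{m-2b}=O(k^m)$ square suffixes in total.
By Theorem~\ref{thm:desc}, there are $nk^{n-1}+O(k^n)$ admissible pairs, and all but $O(k^n)$ are realized.
Writing $\nu(\pi)$ for the number of $\sigma$-segmentations of $\pi^*$, it follows that
$$|\Allow_n(\Sigma_\sigma)|=\sum_{(\pi,s)\ \mathrm{admissible}}\frac1{\nu(\pi)}+O(k^n).$$
Call $s$ {\em rich} if every word of length two occurs in it at least $k$ times.
Only an exponentially small fraction of the words are not rich, and each word belongs to $O(n)$ admissible pairs. So it is enough to show that $\nu(\pi)=2^\tau$ when $(\pi,s)$ is admissible and $s$ is rich.

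Consider the segmentation of $\pi^*$ that induces $s$. Each of its segments has more than $k$ entries, including an entry $\pi_{i+1}$ with $s_{i+1}=0$ and one with $s_{i+1}=k-1$.
Hence there is a descent between any two adjacent increasing segments, and an ascent between any two adjacent decreasing ones.

Take any $\sigma$-segmentation of $\pi^*$, and call its segments new. Each old segment has two adjacent entries that lie in one new segment, which must have the same sign.
A new segment cannot contain such pairs from two old segments, since between two old segments of the same sign there is a step in the opposite direction.
Thus the pair chosen in old segment $t$ lies in new segment $t$, for every $t$.
If $\sigma_{t-1}=\sigma_t$, the boundary between new segments $t-1$ and $t$ must be at the only step in the opposite direction between the two pairs.
If $\sigma_{t-1}\ne\sigma_t$, it must be on one of the two sides of the peak or valley between them.
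These $\tau$ choices are independent and all give $\sigma$-segmentations, so $\nu(\pi)=2^\tau$.
\end{proof}

\end{document}
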